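# Azimuthal distributions of pions inside a jet of finite radius in hadronic collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming collinear factorization for jet production and transverse momentum dependent (TMD) factorization for fragmentation, we calculate the azimuthal distribution of a pion around the jet axis in $p^\uparrow p\to{\rm jet}+\pi+X$ beyond the narrow-jet limit. At leading power the Collins effect generates an infinite series of harmonics $\sin(\phi_S-m\phi_H)$. We obtain all those with $m\ne1$ at relative order $\alpha_s$, with exact dependence on colour and on the jet radius $R$. The moments usually attributed to the Sivers function and to linearly polarized gluons receive terms of order $\alpha_sR$. After integration over the pion transverse momentum, the second keeps a calculable fraction of the Collins asymmetry. The first then contains a twist-three fragmentation term of the same order as the Sivers effect. We give this term in closed form for all partonic channels. It must be subtracted in tests of the process dependence of the Sivers function.

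## 1. Introduction

Hadrons identified inside jets have become a standard probe of transverse spin effects in proton-proton collisions. D'Alesio, Murgia and Pisano [1,2] found eight azimuthal terms in the cross section for $p^\uparrow p\to{\rm jet}+\pi+X$, working at leading order (LO) in the generalized parton model (GPM). They proposed to separate the underlying mechanisms by taking moments. In this scheme $\sin\phi_S$ selects the Sivers effect, $\sin(\phi_S-\phi_H)$ the Collins effect, and $\sin(\phi_S-2\phi_H)$ its analogue for linearly polarized gluons. The sign of the first moment was suggested as a test of the process dependence of the Sivers function [1,3]. STAR has measured all three moments [4].

The QCD description, started in Ref. [5], now includes TMD factorization and evolution [6–8] and describes the Collins data well [7,9]. The hard functions for transverse spin transfer were recently obtained at next-to-leading order [10]. This description holds for narrow jets at leading power, where the only spin-dependent harmonic for a pion is the Collins one. To our knowledge, the contribution of polarized quark fragmentation to the other harmonics has not been calculated in QCD.

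Here we calculate it, and find that the moments do not separate the mechanisms. There are two reasons. Soft gluons inside the jet displace its axis anisotropically, which spreads the Collins effect over other harmonics with no suppression by the jet transverse momentum. In addition, twist-three fragmentation contributes to the fully integrated Sivers moment at LO. The same colour-correlated Born factor enters both effects.

Anisotropic soft radiation inside a jet is known from the pull observable [11,12]. The harmonics that soft radiation induces in the momentum imbalance of a pair were studied in Refs. [13,14], and with polarized targets in Ref. [15]. Our Fourier analysis follows these works. For the twist-three term we start from the inclusive pion cross section of Refs. [16,17].

## 2. Theoretical framework

We use the $pp$ c.m. frame, with the polarized proton along $+Z$ and its spin at azimuth $\phi_S$. The jet lies in the $XZ$ plane, at positive $X$, with transverse momentum $p_T$ and pseudorapidity $\eta$. We set $\tau=\tanh\eta$. Jets are defined by the anti-$k_T$ algorithm with $R\le\pi/2$, and the axis is along the total jet momentum $\mathbf p_{\rm j}$.

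The pion momentum is $\mathbf P=z\,\mathbf p_{\rm j}+\mathbf j$, with $\mathbf j\perp\mathbf p_{\rm j}$. The azimuth $\phi_H$ of $\mathbf j$ is measured from $\hat{\mathbf x}_H=(\tau,0,-1/\cosh\eta)$ towards $\hat{\mathbf Y}$. Parity allows the general form

$$
\frac{E_{\rm j}\,d\sigma}{d^3p_{\rm j}\,dz\,d^2j}=\sum_{n\ge0}U_n\cos n\phi_H+\sum_{m=-\infty}^{\infty}F_m\sin(\phi_S-m\phi_H).\tag{1}
$$

The moments of Ref. [1] are $A_N^{\sin(\phi_S-m\phi_H)}=F_m/U_0$. The GPM contains the terms with $n\le2$ and $|m|\le2$.

In the subprocess $ab\to cd$, parton $a$ comes from the polarized proton and $c$ initiates the jet. We define

$$
\mathcal T[O]=\frac{\alpha_s^2}{s}\sum_{abcd}\int\frac{dx_a}{x_a}\frac{dx_b}{x_b}\,\delta(\hat s+\hat t+\hat u)\,h_1^a(x_a)f_1^b(x_b)\,O ,\tag{2}
$$

where $h_1$ is the transversity. Replacing $h_1$ by $f_1$ defines $\mathcal U[O]$. We also use

$$
\Delta=\ln(\hat u/\hat t),\qquad v=\tanh(\Delta/2)=(\hat t-\hat u)/\hat s .
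$$

Let $T_i$ be the colour charges, with $\sum_iT_i=0$. For a colour operator $O$, let $\langle O\rangle_U$ be the unpolarized Born factor with $O$ inserted between the amplitude and its conjugate. Let $\langle O\rangle_T$ be the same insertion in the transverse spin transfer from $a$ to $c$. The normalization is $d\Delta\hat\sigma/d\hat t=\pi\alpha_s^2B/\hat s^2$, with $B=\langle1\rangle_T$.

At LO and leading power the only terms in Eq. (1) are [5]

$$
U_0=\mathcal U[\langle1\rangle_U\,D_1(z,j)],\qquad F_1=\mathcal T[B\,C(z,j)],\qquad C=\frac{j}{zM_\pi}H_1^\perp ,\tag{3}
$$

where $H_1^\perp$ is the Collins function of parton $c$. We need the transforms

$$
\tilde D(r)=\int d^2j\,J_0(rj)D_1(z,j),\qquad \tilde C(r)=\int d^2j\,J_1(rj)\,C(z,j).\tag{4}
$$

We make the same factorization assumptions as Refs. [6,7], but do not expand in $R$. The incoming partons are described by collinear distributions, and soft gluons couple to the total colour charge of each collinear system. The underlying event is neglected. A correction to these assumptions is calculated in Sect. 4.

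At leading power in $j/(zp_TR)$ and first order in $\alpha_s$, our result for every $m\ne1$ is

$$
\boxed{F_m=\frac{2\alpha_s}{\pi}\,\frac{(-1)^{m-1}}{m-1}\;\mathcal T\!\left[\langle\rho_{|m-1|}\rangle_T\int_0^\infty\frac{r\,dr}{2\pi}J_{|m|}(rj)\,\tilde C(r)\right].}\tag{5}
$$

The same mechanism gives, for $n\geq1$,

$$
U_n=\frac{4\alpha_s}{\pi}\,\frac{(-1)^n}{n}\;\mathcal U\!\left[\langle\rho_n\rangle_U\int_0^\infty\frac{r\,dr}{2\pi}J_n(rj)\,\tilde D(r)\right].\tag{6}
$$

The colour operators $\rho_n$ are built from two functions of a complex variable,

$$
K(\zeta)=\frac12\Big[T_a-T_b+T_c\coth\frac\zeta2+T_d\tanh\frac{\zeta-\Delta}2\Big],\qquad
g(\zeta)=\frac\zeta2\Big[\coth\frac\zeta2-\tau\Big].\tag{7}
$$

In terms of the Taylor coefficients $\zeta K(\zeta)\,g(\zeta)^{\pm n/2}=\sum_{l\ge0}G_l^{(\pm n)}\zeta^l$, they are

$$
\rho_n=\sum_{l\ge0}\frac{R^{2l+n}}{2l+n}\;G_l^{(-n)}\cdot G_{l+n}^{(n)} .\tag{8}
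$$

This series converges for $R<\pi$.

To derive these equations, we first identify the corrections that can produce new harmonics. At leading power the jet contains one energetic collinear system, since a second energetic parton at an angle of order $R$ would give $j\sim zp_TR$.

Hard and beam-collinear corrections change only the spin density matrix of $c$. Massless perturbative QCD conserves the total helicity of the quarks and antiquarks of each flavour. The $(+-)$ element of the density matrix of $a$ is therefore transferred only to the $(+-)$ element for $c$. Together with parity, this allows only $m=1$. In the unpolarized cross section, hard corrections can give a gluon $c$ a linear polarization. This adds a term to $U_2$ which we do not calculate.

Corrections collinear to the jet are covariant under rotations about its axis, so they only modify $D_1$ and $C$. Virtual soft gluons and soft gluons outside the jet do not change $\mathbf j$. What remains is one real soft gluon inside the jet.

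Let this gluon have transverse momentum $\mathbf q$ relative to the beam, rapidity $\eta'$ and azimuth $\phi'$. In the gauge $p_a\cdot A=0$ its eikonal emission density is

$$
dN=\frac{\alpha_s}{\pi^2}\,d\eta'\,d^2q\;\boldsymbol{\mathcal J}^2,\qquad
\boldsymbol{\mathcal J}=\sum_{i=b,c,d}T_i\,\frac{\mathbf q-\xi_i\mathbf p_{iT}}{(\mathbf q-\xi_i\mathbf p_{iT})^2},\qquad \xi_i=\frac{q\cdot p_a}{p_i\cdot p_a}.\tag{9}
$$

Put $\zeta=\eta-\eta'+i\phi'$, so that the jet is the disk $|\zeta|<R$. Since $\eta-\eta_d=\Delta$,

$$
q_Te^{-i\phi'}(\mathcal J_X+i\mathcal J_Y)=T_b+\frac{T_c}{1-e^{\zeta}}+\frac{T_d}{1+e^{\zeta-\Delta}}=-K(\zeta),
$$

where the last step uses colour conservation. Hence

$$
dN=\frac{\alpha_s}{\pi^2}\,\frac{dq_T}{q_T}\,d^2\zeta\;K^\dagger\!\cdot K .
$$

Projecting the gluon momentum on $\hat{\mathbf x}_H$ and $\hat{\mathbf Y}$ gives its component $\mathbf k$ transverse to the jet:

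$$
k_x+ik_y=2q_T\sinh\frac\zeta2\,\Big[\cosh\frac{\bar\zeta}2-\tau\sinh\frac{\bar\zeta}2\Big].\tag{10}
$$

The azimuth of $\mathbf k$ is thus $\psi=\arg\zeta-\arg g(\zeta)$.

The total momentum transverse to the jet axis vanishes. The collinear system therefore recoils by $-\mathbf k$, and the pion by $-z\mathbf k$. In the Fourier transform $\int d^2j\,e^{i\mathbf r\cdot\mathbf j}$ of the cross section, this inserts the colour operator $\int_{\rm jet}dN\,(e^{-iz\mathbf r\cdot\mathbf k}-1)$.

We expand the exponential in Bessel functions and integrate over $q_T$, using $\int_0^\infty dx\,J_n(x)/x=1/n$. The part that depends on the azimuth $\phi_r$ of $\mathbf r$ is

$$
\frac{2\alpha_s}{\pi}\sum_{n\ne0}\frac{(-i)^{|n|}}{|n|}\,\rho_{|n|}\,e^{-in\phi_r},\qquad
\rho_n=\int_{|\zeta|<R}\frac{d^2\zeta}{2\pi}\,K^\dagger\!\cdot K\;e^{-in\psi}.\tag{11}
$$

Here $\rho_{-n}=\rho_n$ by the reflection $\zeta\to\bar\zeta$. The singular term $T_c^2/|\zeta|^2$ is isotropic at $\zeta\to0$ and belongs to the fragmentation function. For $n\ne0$ one can remove a small cone around the axis and let its angle tend to zero, with a finite limit.

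To evaluate the integral, write

$$
e^{-in\psi}=e^{-in\arg\zeta}\,g^{n/2}\,\bar g^{-n/2}.
$$

The poles of $\zeta K$, and the zeros and poles of $g$, all have $|{\rm Im}\,\zeta|\ge\pi$. Both Taylor series therefore converge for $|\zeta|<\pi$. Their coefficients are real combinations of the $T_i$. The integral over $\arg\zeta$ pairs $\bar\zeta^{\,l}$ with $\zeta^{l+n}$, and the radial integral gives Eq. (8).

Finally, the Collins term is ${\rm Im}[e^{i\phi_S}Ce^{-i\phi_H}]$, and $Ce^{-i\phi_H}$ transforms into $i\tilde Ce^{-i\phi_r}$. Multiplication by the $n$-th term of Eq. (11) produces the harmonic $m=n+1$. The inverse transform supplies $(-i)^{|m|}J_{|m|}(rj)$. For $m\neq1$ the factors combine into

$$
\frac{i\,(-i)^{|m-1|+|m|}}{|m-1|}=\frac{(-1)^{m-1}}{m-1},
$$

which gives Eq. (5). The same steps applied to $\tilde D$ give Eq. (6).

Equation (8) shows that $F_m=O(\alpha_sR^{|m-1|})$ relative to $F_1$. The coefficient of $R^n\tau^n$ in $\rho_n$ is $T_c^2\binom{n/2}{n}(-\tfrac12)^n/n$, which is nonzero for every odd $n$. The expansion (1) therefore does not terminate.

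## 3. Phenomenology

All the products $T_i\cdot T_j$ follow, by colour conservation, from the three that involve $c$. For the spin transfer we define

$$
B_i=-\frac{\langle T_c\cdot T_i\rangle_T}{C_F},\qquad B_a+B_b+B_d=B,\qquad \Pi=B_b-B_a+vB_d .\tag{12}
$$

The combination $\Pi$ measures the colour pull on the jet, away from the polarized beam.

Table I lists the known Born spin transfers [5,18], split according to colour structure. The weights depend only on the interfering colour tensors and follow from the Fierz identity, as for unpolarized antenna patterns [19]. For $qg\to qg$, all helicity amplitudes are proportional to the single tensor $\hat u\,t^dt^b+\hat s\,t^bt^d$.

**Table I.** Terms of $B$ for $N$ colours, with $\beta=1-1/N^2$. Each term contributes to $B_i$ with the factor $w_i/(N^2-1)$. Charge-conjugate channels are equal.

| Channel | Term of $B$ | $(w_a,w_b,w_d)$ |
|---|---|---|
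| $qq'\to qq'$, $qq\to qq$ | $-\beta\hat s\hat u/\hat t^2$ | $(-1,\,N^2-2,\,2)$ |
| $q\bar q'\to q\bar q'$, $q\bar q\to q\bar q$ | $-\beta\hat s\hat u/\hat t^2$ | $(-1,\,2,\,N^2-2)$ |
| $qq\to qq$, additional term | $\beta\hat s/(N\hat t)$ | $(-1,\,-1,\,N^2+1)$ |
| $q\bar q\to q\bar q$, additional term | $\beta\hat u/(N\hat t)$ | $(-1,\,N^2+1,\,-1)$ |
| $q\bar q\to\bar qq$ | $-\beta/N$ | $(N^2+1,\,-1,\,-1)$ |
| $qg\to qg$ | $\hat s^2/\hat t^2$ | $(-1,\,N^2,\,0)$ |
| $qg\to qg$ | $\hat u^2/\hat t^2$ | $(-1,\,0,\,N^2)$ |
| $qg\to qg$ | $-1/N^2$ | $(-N^2-1,\,N^2,\,N^2)$ |

The first terms of the functions in Eq. (7) are

$$
\zeta K=T_c+\frac\zeta2(T_a-T_b-vT_d)+\zeta^2\Big[\frac{T_c}{12}+\frac{1-v^2}4T_d\Big]+\dots,\qquad
g=1-\frac{\tau\zeta}2+\frac{\zeta^2}{12}+\dots
$$

They give

$$
\begin{aligned}
\langle\rho_1\rangle_T&=\frac{C_FR}4\,(2\Pi-\tau B)+O(R^3),\\
\langle\rho_2\rangle_T&=\frac{C_FR^2}{24}\,\big[2B-3\tau\Pi-3(1-v^2)B_d\big]+O(R^4).
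\end{aligned}\tag{13}
$$

We consider first the moments integrated over $\mathbf j$, denoted by a bar. If a radial function $f$ has the transform $\tilde f(r)=\int d^2j\,J_n(rj)f(j)$ with $n\ge1$, then $\int_0^\infty dr\,\tilde f(r)/r=\bar f/n$. For $n=0$ one has $\bar f=\tilde f(0)$. We apply these identities to $F_m$ and to $C$, noting that $\tilde C(0)=0$. The result, for all $m\ne1$, is

$$
\bar F_m=\frac{2\alpha_s}{\pi}\,(-1)^{m-1}\frac{|m|}{m-1}\;\mathcal T\big[\langle\rho_{|m-1|}\rangle_T\,\bar C(z)\big].\tag{14}
$$

The function $\bar C$ is the one that appears in the Collins moment, $\bar F_1=\mathcal T[B\bar C]$. No model for the dependence of the Collins function on $j$ is needed. In particular,

$$
\boxed{\frac{A_N^{\sin(\phi_S-2\phi_H)}}{A_N^{\sin(\phi_S-\phi_H)}}=-\frac{\alpha_sC_FR}{\pi}\left[2\,\frac{\mathcal T[\Pi\,\bar C]}{\mathcal T[B\,\bar C]}-\tanh\eta+O(R^2)\right].}\tag{15}
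$$

The moment assigned to linearly polarized gluons is therefore nonzero even if there are no such gluons. This contribution does not fall as a power of $p_T$, and it has the flavour dependence of the quark Collins function.

For $N=3$, Table I gives $\Pi/B=1+v/4$ for $qq'\to qq'$. For $qg\to qg$ it gives $\Pi/B=175/176$ at $v=0$ and $5/4$ for $v\to1$. With $R=0.6$ and $\alpha_s=0.3$, the ratio (15) in either channel is $-0.15$ at $\tau=v=0$, and $-0.11$ in the forward limit $\tau,v\to1$.

We consider next the dependence on $j$. At small $r$,

$$
\tilde C(r)\simeq r\,zM_\pi\hat H(z),\qquad \hat H\equiv H_1^{\perp(1)}=\int d^2j\,\frac{j^2}{2z^2M_\pi^2}H_1^\perp .
$$

For $j>0$, the Abel-regularized integral $\int_0^\infty dr\,r^2J_{|m|}(rj)$ equals $(m^2-1)/j^3$. In the region $\Lambda_{\rm QCD}\ll j\ll zp_TR$, Eq. (5) thus becomes

$$
F_m\simeq\frac{\alpha_s}{\pi^2}\,(-1)^{m-1}(m+1)\,\frac{zM_\pi}{j^3}\;\mathcal T\big[\langle\rho_{|m-1|}\rangle_T\,\hat H\big].\tag{16}
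$$

The Collins-induced tails obey $F_2=3F_0$ for every $R$, $\eta$ and channel. They are integrable, so the region $j\sim zp_TR$ changes Eq. (14) only by a power correction.

The contribution to $F_0$ integrates to zero, and so changes sign as a function of $j$. A cut spoils this cancellation. For $j_{\max}$ in the region of Eq. (16),

$$
\int_{j<j_{\max}}\!\!d^2j\,F_0\simeq\frac{2\alpha_s}{\pi}\,\frac{zM_\pi}{j_{\max}}\;\mathcal T\big[\langle\rho_1\rangle_T\,\hat H\big].\tag{17}
$$

This apparent Sivers asymmetry is suppressed by $1/j_{\max}$ rather than by $1/p_T$.

These results are of first order in a coupling whose natural scale is $j/z$, so the numbers above are only indicative. An azimuthally symmetric Sudakov factor can be included in $\tilde C$ without changing Eq. (14). We have not resummed colour evolution or non-global logarithms, which give relative corrections of order $\alpha_s\ln(zp_T/j)$.

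## 4. Rescattering in the polarized proton

So far the incoming partons have been treated as isolated colour charges. However, a gluon emitted by $b$ before the collision crosses the colour field of the polarized proton. Its deflection is of relative size $\Lambda_{\rm QCD}/q_T$, with no factor $1/p_T$, and could compete with Eq. (16). We show that, to first order in the field, it is suppressed by at least two more powers of $R$.

In the gauge of Eq. (9) the field is a shock wave, and we treat it as in Ref. [20]. Gluons from $c$ and $d$ are emitted behind it. For $q_T\gg\Lambda_{\rm QCD}$, the gluon from $b$ crosses it at a small transverse distance $\mathbf x$ from the hard vertex, and we expand its Wilson line in $\mathbf x$.

The zeroth order combines with the Wilson lines of the hard partons into the gauge link of the collinear distribution, and reproduces Eq. (9). The first order is $i\,\mathbf x\cdot\boldsymbol{\mathcal F}^\kappa t^\kappa$. Here $(t^\kappa)_{\lambda\mu}=-if^{\kappa\lambda\mu}$, and $\boldsymbol{\mathcal F}^\kappa$ is the colour Lorentz force integrated across the proton. The current changes by

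$$
\delta\boldsymbol{\mathcal J}^\lambda=if^{\kappa\lambda\mu}\,T_b^\mu\,(\boldsymbol{\mathcal F}^\kappa\cdot\nabla_q)\,\frac{\mathbf q}{q_T^2}.\tag{18}
$$

The struck quark in semi-inclusive deep inelastic scattering (SIDIS) crosses half of this field. Its mean transverse momentum $\bar{\mathbf k}$ is given by the first moment of the Sivers function [21]. Inside the quark correlator we can therefore replace

$$
\boldsymbol{\mathcal F}^\kappa\to-\frac{2T_a^\kappa}{C_F}\,\bar{\mathbf k},\qquad
f_1\,\bar{\mathbf k}=-M_p\,f_{1T}^{\perp(1)}\,(\sin\phi_S,\,-\cos\phi_S).
$$

The interference of Eq. (18) with emission from $i=c,d$ contains $if^{\kappa\lambda\mu}T_a^\kappa T_i^\lambda T_b^\mu$, multiplied by a real kinematic factor. This operator is anti-Hermitian and drops out of the cross section. Thus no term is enhanced by the collinear pole of the jet.

For emission from $b$ we use $-if^{\kappa\lambda\mu}T_b^\lambda T_b^\mu=\frac N2T_b^\kappa$, and obtain

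$$
\delta(dN)=-\frac{2\alpha_sN}{\pi^2C_F}\;T_a\cdot T_b\;\frac{\bar{\mathbf k}\cdot\mathbf q}{q_T^4}\;d\eta'\,d^2q .\tag{19}
$$

As a check, consider Drell–Yan production, where $T_a\cdot T_b=-C_F$. Equation (19) shifts the gluon spectrum by $(N/C_F)\bar{\mathbf k}$. Adding the shift $-\bar{\mathbf k}$ of the photon gives the factor $(N^2+1)/(N^2-1)$, which is the known gluonic-pole factor for $q\bar q\to\gamma g$ [22].

By Eq. (10), the pion recoil has magnitude $zq_T\chi$, where $\chi/|\zeta|$ is real analytic and equals one at $\zeta=0$. In the tail, $dq_T/q_T^2=z\chi\,dj/j^2$. The harmonic $m$ then involves the integral over the disk of $|\zeta|\,e^{im\arg\zeta}$ times a real analytic function. Only terms of degree at least $|m|$ survive, so the integral is $O(R^{3+|m|})$. This is to be compared with $O(R^{|m-1|})$ in Eq. (5).

For $m=0$ the explicit result is

$$
\delta F_0\simeq\frac{2\alpha_sN R^3}{3\pi^2C_F}\,\frac{zM_p}{j^3}\;\mathcal U\!\left[\frac{f_{1T}^{\perp(1)a}}{f_1^a}\,\langle T_a\cdot T_b\rangle_U\,\bar D_1(z)\right]+O(R^5).\tag{20}
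$$

The gluon Sivers functions, and the Boer–Mulders function of the other proton, give different colour and spin factors. The anti-Hermiticity argument applies to them as well, and leads to the same powers of $R$. At fixed $j$ and small $R$, the leading contribution to the $\sin\phi_S$ moment therefore comes from the Collins function.

## 5. Consequences for the test of the process dependence of the Sivers function

The test of Refs. [1,3] uses $\bar F_0$, integrated over $z\ge z_0$. We have seen that $\bar F_0$ vanishes at leading power. We now calculate it at order $1/p_T$, assuming collinear twist-three factorization at LO.

One part comes from twist-three distributions in the protons. It is the inclusive jet cross section with each outgoing parton weighted by $\bar D_1(z)$, and it contains the Sivers effect [23]. We find that there is a second part, of the same order in $\alpha_s$ and $1/p_T$:

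$$
\boxed{\bar F_0^{\rm frag}=\frac{M_\pi}{p_T}\;\mathcal T\!\left[(\tau B-\Pi)\,\frac{d}{dz}\big(z\hat H\big)+Y\,\frac{\tilde H}{z}\right].}\tag{21}
$$

Here $\tilde H(z)$ is the quark-gluon-quark fragmentation function of Refs. [17,24], and

$$
X=\Pi-vB,\qquad Y=X-\frac{1-v}{2}\,\frac{d}{dv}\big[(1+v)B\big].\tag{22}
$$

The input for the derivation is the fragmentation term for inclusive pions [16]. In the form given in Eqs. (16)–(26) of Ref. [17], it reads

$$
E_\pi\frac{d\Delta\sigma^{\rm frag}}{d^3P}=\sin\phi_S\int\frac{dz}{z^2}\,\frac{M_\pi}{p_T}\;\mathcal T\!\left[\frac{2\hat t\hat u}{\hat s}\Big\{(\hat H-z\hat H')\,\tilde S_\perp+\Big(\frac{\tilde H}z-2\hat H\Big)\tilde S_H\Big\}\right],\tag{23}
$$

evaluated at $\mathbf p_{\rm j}=\mathbf P/z$. The published hard factors are collected in Table II.

**Table II.** Hard factors of Ref. [17], grouped as in Table I. Hats on the Mandelstam variables are omitted.

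| Channel | $\tilde S_\perp$ | $\tilde S_H-\tilde S_\perp$ |
|---|---|---|
| $qq'\to qq'$, $qq\to qq$ | $\frac{s}{t^2}+\frac{s(u-2t)}{N^2t^3}$ | $\frac{\beta s^2}{t^3}$ |
| $q\bar q'\to q\bar q'$, $q\bar q\to q\bar q$ | $\frac{s(t-s)}{N^2t^3}$ | $\frac{\beta s^2}{t^3}$ |
| $qq\to qq$, additional term | $\frac{s(t-u)}{N^3t^2u}$ | $-\frac{\beta s^2}{2Nt^2u}$ |
| $q\bar q\to q\bar q$, additional term | $\frac{s}{N^3t^2}-\frac1{Nt}$ | $\frac{\beta(2t+u)}{2Nt^2}$ |
| $q\bar q\to\bar qq$ | $\frac{s}{N^3tu}-\frac1{Nt}$ | $-\frac{\beta}{2Nu}$ |
| $qg\to qg$ | $\frac{s(u-s)}{(N^2-1)t^3}-\frac{s^2}{t^2u}-\frac1{N^2t}$ | $\frac{2s^2}{t^3}+\frac{\beta}{2u}$ |

Substitution of Table I shows that, in every row,

$$
\tilde S_\perp=\frac{B_a}{\hat t}-\frac{B_b}{\hat u},\qquad
\tilde S_H-\tilde S_\perp=-\frac1{2\hat u}\,\frac{d(\hat uB)}{d\hat t}\Big|_{\hat s}.\tag{24}
$$

Since $1-v=-2\hat t/\hat s$ and $1+v=-2\hat u/\hat s$, these identities are equivalent to

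$$
\frac{2\hat t\hat u}{\hat s}\,\tilde S_\perp=X,\qquad \frac{2\hat t\hat u}{\hat s}\,\tilde S_H=Y .
$$

The first of them also checks, in every channel, the factor $\Pi$ that we obtained from soft radiation.

We now relate inclusive pions to pions in jets. The inclusive spectrum is the integral of Eq. (1) against $\delta^3(\mathbf P-z\mathbf p_{\rm j}-\mathbf j)$. Expanding this delta function to first order in $\mathbf j$ gives

$$
E_\pi\frac{d\Delta\sigma}{d^3P}=\int\frac{dz}{z^2}\Big[\bar F_0\sin\phi_S-\frac1z\nabla_{p_{\rm j}}\!\cdot\mathbf V\Big].\tag{25}
$$

The vector $\mathbf V$ is the first moment in $\mathbf j$ of the Collins term in Eq. (3):

$$
\mathbf V=zM_\pi\,\mathcal T[B\hat H]\,\big(\sin\phi_S\,\mathbf e_\theta-\cos\phi_S\,\mathbf e_\phi\big).
$$

Here $\mathbf e_\theta$ and $\mathbf e_\phi$ are the spherical unit vectors at $\mathbf p_{\rm j}$, and $\phi_S$ is measured from the jet azimuth. At fixed $|\mathbf p_{\rm j}|$ we have $\sin\theta\,\partial_\theta=\tau p_T\partial_{p_T}-\partial_\eta$, so

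$$
\frac1z\nabla_{p_{\rm j}}\!\cdot\mathbf V=\sin\phi_S\,\frac{M_\pi}{p_T}\,\big(\tau p_T\partial_{p_T}-\partial_\eta+\tau-1\big)\,\mathcal T[B\hat H].\tag{26}
$$

In Eq. (2), $\hat t=-x_a\sqrt s\,p_Te^{-\eta}$ and $\hat u=-x_b\sqrt s\,p_Te^{\eta}$. We regard $B$ as a function of $v=(\hat u-\hat t)/(\hat u+\hat t)$. It is then independent of $p_T$, and $\partial_\eta B=(1-v^2)\,dB/dv$.

On the delta function in Eq. (2), $\partial_\eta$ acts as $v\,p_T\partial_{p_T}$. At fixed $\mathbf P$, the operator $p_T\partial_{p_T}$ acts on it as $-z\partial_z$. We integrate by parts in $z$. There are no boundary terms, because $\hat H$ vanishes at $z=1$ and the parton distributions vanish at $x=1$. The second term of Eq. (25) becomes

$$
\sin\phi_S\int\frac{dz}{z^2}\,\frac{M_\pi}{p_T}\;\mathcal T\!\left[(v-\tau)B\,z\hat H'+\Big\{(1-\tau)B+(1-v^2)\frac{dB}{dv}\Big\}\hat H\right].\tag{27}
$$

We subtract Eq. (27) from Eq. (23). The coefficient of $\tilde H/z$ is $Y$. The coefficient of $z\hat H'$ is $-X-(v-\tau)B=\tau B-\Pi$. By Eq. (22), the coefficient of $\hat H$ is the same:

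$$
X-2Y-(1-\tau)B-(1-v^2)\frac{dB}{dv}=\tau B-\Pi .
$$

This establishes Eq. (21) under the integral over $z$.

The equality also holds at fixed $z$. At LO the jet momentum is the total momentum of the fragmenting system. The mass-shell condition for $d$ is thus $\hat s+\hat t+\hat u=O(p_{\rm j}^2)$, and the squared jet mass is a second-order power correction. It follows that $\bar F_0^{\rm frag}$ has the form (2), with no derivative of the delta function.

For given $\mathbf P$, $x_a$ and $x_b$, that delta function fixes $z$. Equations (23) and (25) hold in each channel for arbitrary $h_1(x_a)$ and $f_1(x_b)$. They therefore determine the integrand point by point, which completes the derivation.

Equation (21) passes two further checks. The first is lepton scattering, where $B_a=B\propto-\hat s\hat u/\hat t^2$ and $B_b=B_d=0$. Then $\Pi=-B$ and $Y=-(3+v)B$. In the target rest frame $\tau\to-1$, and the derivative term disappears. With $v=1-2y$ and $p_T^2=Q^2(1-y)$, the remainder reproduces the SIDIS structure function [24]

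$$
F_{UT}^{\sin\phi_S}=-\frac{2M_\pi}{Q}\,x\sum_qe_q^2\,h_1^q\,\frac{\tilde H^q}{z}.
$$

The second check is the inclusive jet asymmetry, obtained by weighting with $z$, integrating and summing over all hadrons. Equation (21) then vanishes, as it should, by the sum rules $\sum_hM_h\int dz\,z\hat H=\sum_hM_h\int dz\,\tilde H=0$ [25].

For an identified pion there is no such cancellation. The numerator of the asymmetry proposed in Refs. [1,3] contains

$$
\int_{z_0}^1dz\,\bar F_0^{\rm frag}=\frac{M_\pi}{p_T}\;\mathcal T\!\left[(\Pi-\tau B)\,z_0\hat H(z_0)+Y\int_{z_0}^1\frac{dz}{z}\,\tilde H(z)\right].\tag{28}
$$

For $\tau,v\to1$ and $N=3$, every channel with $t$-channel gluon exchange has $\Pi-\tau B\to B/4$ and $Y\to-7B/4$. The term therefore survives in the forward region chosen for the test. It cannot be assumed small, since the same functions can account for most of the inclusive pion asymmetry [17,26].

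The sign of the measured moment thus does not by itself test the process dependence of the Sivers function. The test is restored by subtracting Eq. (28), whose ingredients can all be measured in SIDIS and $e^+e^-$ annihilation. If $j$ is restricted, the contribution of Eq. (5) must be subtracted as well.

## 6. Conclusions

Within standard factorization assumptions, we have determined how the fragmentation of a transversely polarized quark contributes to each azimuthal harmonic of a pion inside a jet. At finite jet radius the eight terms of the parton model are replaced by an infinite series at leading power. Equations (5) and (8) give the new spin-dependent coefficients at their first nonvanishing order, for all channels.

The $\sin(\phi_S-2\phi_H)$ moment contains a fraction of the Collins asymmetry that is linear in $R$ and requires no new nonperturbative input. The $\sin\phi_S$ moment contains a leading-power Collins term at fixed $j$, and the twist-three term (21) after integration over $j$. Measurements at several jet radii would test the first two effects directly. All three must be included when these moments are used to extract the Sivers function or the linear polarization of gluons.
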